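\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\veps}{\varepsilon}
\newcommand{\AAut}{\mathbf{Aut}}
\newcommand{\Tri}{\mathbf{Tri}}
\newcommand{\PGO}{\mathbf{PGO}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\GIII}{\Gamma^{\mathrm{(III)}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Type III gradings on the Lie algebra $D_4$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

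\begin{abstract}
We give a short proof of the theorem of Elduque and Kochetov that classifies, up to isomorphism, the group gradings involving triality on the simple Lie algebra of type $D_4$ over an algebraically closed field of characteristic different from $2$. The proof uses only the triality principle and the basic structure of the Cayley algebra. We also recover the three fine gradings of this kind, and show that the total number of fine gradings is $14$ rather than $17$ (and $11$ in characteristic $3$).
\end{abstract}

\maketitle

\section{Introduction}

Group gradings on the classical simple Lie algebras over an algebraically closed field can be described through gradings on matrix algebras \cite{BK10,Eld10,EKmon}, except in type $D_4$, where triality produces further gradings. In characteristic $0$, the fine ones among these were determined in \cite{DMV} (see also \cite{Eld10,Yu}). Their complete classification up to isomorphism, for any grading group and in any characteristic other than $2$, is the main theorem of Elduque and Kochetov in \cite[\S 6]{EK15}. The same authors later adapted their method to real closed fields \cite{EK18}. The purpose of this paper is to give a simpler proof of that theorem.

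Let $\FF$ be an algebraically closed field, $\chr\FF\ne2$, and let $\cL$ be the simple Lie algebra of type $D_4$ over $\FF$. The support of a group grading on $\cL$ generates an abelian group \cite[Proposition 1.12]{EKmon}, so we take the grading group $G$ to be abelian and finitely generated, with identity $e$. A $G$-grading is then a morphism of affine group schemes $G^D\to\AAut(\cL)=\PGO_8^+\rtimes\bS_3$, where $G^D$ is represented by the group algebra $\FF G$. Following \cite{EK15}, the grading has \emph{Type I, II or III} when the image of $G^D$ in $\bS_3$ has order $1$, $2$ or $3$. Types I and II come from $M_8(\FF)$, and the theorem concerns Type III. This type is absent in characteristic $3$, where the constant group of order $3$ is not diagonalizable. Outside the Appendix we therefore assume $\chr\FF\ne2,3$.

The proof in \cite{EK15} has two stages. A grading on $\cL$ is first lifted to a $24$-dimensional cyclic composition algebra $V$, by means of trialitarian algebras, graded division algebras, relations in a graded Brauer group and a group scheme of similitudes. The gradings on $V$ are then obtained from the classifications of gradings on the Albert algebra and on symmetric composition algebras. We keep the algebra $V$, but replace all of these tools by three observations.
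\begin{itemize}
\item Triality fixes no nontrivial central element of the spin group. Hence a grading is lifted simply by taking the centralizer of one element.
\item If $V_e\ne0$, an idempotent of $V_e$ determines a graded Cayley algebra. One formula for the change of idempotent settles all isomorphism questions in this case.
\item If $V_e=0$, then $V$ is generated by two homogeneous elements whose coordinates determine a canonical basis of the Cayley algebra. Such a pair is unique up to automorphism, which gives both existence and uniqueness of the grading.
\end{itemize}
No earlier classification of gradings is used in the proof.

Several ingredients have predecessors. The lifting is a form of the Frattini argument, and centralizers of outer automorphisms were used in characteristic $0$ in \cite{DMV,Eld10,Yu}. The Cayley algebra attached to an idempotent is used in \cite[\S 5]{EK15}, and the change of idempotent appears in \cite[\S 6]{EK15} for $\dim V_e=2$. Our treatment of idempotents adapts standard arguments for symmetric composition algebras (\cite[Theorem 2.5]{EP96}, \cite[\S 34]{KMRT}). The generating pairs, and the computations with them, are modelled on Elduque's treatment of Okubo algebras in \cite{Eld09}.

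Section \ref{s:prelim} contains the background. Section \ref{s:lift} lifts gradings from $\cL$ to $V$, and Section \ref{s:V} describes the gradings on $V$. The classification is Theorem \ref{th:main} in Section \ref{s:iso}, where we also deduce the fine gradings of Type III. The Appendix, which does rely on the known fine gradings of $M_8(\FF)$ with involution, corrects the total count of fine gradings stated in \cite[\S 5.3]{EK15}. We do not discuss graded modules.

\section{Preliminaries}\label{s:prelim}

\subsection{Group gradings}

We use the dictionary of \cite[\S 1.4]{EKmon}. The $G$-gradings on a finite-dimensional algebra correspond to the morphisms from $G^D$ to its automorphism group scheme. Two gradings are \emph{isomorphic} if an automorphism carries one to the other preserving degrees, that is, if the morphisms are conjugate by an $\FF$-point. Equivalence classes of fine gradings correspond to conjugacy classes of maximal diagonalizable subgroupschemes, and the universal group of a fine grading is the corresponding character group.

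\subsection{The Cayley algebra}

The following facts can be found in \cite[\S 2]{Eld09} or \cite[\S 4.1]{EKmon}. Up to isomorphism, there is one unital composition algebra $(\cC,n)$ of dimension $8$ over $\FF$, and it is obtained from $\FF$ by three Cayley--Dickson doublings. Write $n(x,y)=n(x+y)-n(x)-n(y)$ and $\bar x=n(x,1)1-x$, so that $x\bar x=n(x)1$. The \emph{para-Cayley product} $x\bullet y=\bar x\bar y$ satisfies
\[
n(x\bullet y,z)=n(y\bullet z,x),\qquad (x\bullet y)\bullet x=n(x)y=x\bullet(y\bullet x).
\]

Let $e_1\ne0,1$ be an idempotent of $\cC$, and put $e_2=1-e_1=\bar e_1$. The Peirce space $U=\{u\mid e_1u=u=ue_2\}$ has dimension $3$, and $n(u,u'u'')$ is a nonzero alternating trilinear form on it. Any $u_1,u_2,u_3\in U$ with $n(u_1,u_2u_3)=1$ extend to a \emph{canonical basis} $\{e_1,e_2,u_i,v_i\}$ of $\cC$. In it, the $u_i$ and $v_i$ are isotropic and orthogonal to $e_1,e_2$, and the nonzero products are (indices modulo $3$)
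\begin{gather*}
e_j^2=e_j,\quad e_1u_i=u_i=u_ie_2,\quad e_2v_i=v_i=v_ie_1,\quad u_iv_i=-e_1,\quad v_iu_i=-e_2,\\
u_iu_{i+1}=-u_{i+1}u_i=v_{i+2},\qquad v_iv_{i+1}=-v_{i+1}v_i=u_{i+2}.
\end{gather*}
In particular, any two canonical bases are related by an automorphism.

Gradings on $\cC$ are understood to satisfy $n(\cC_g,\cC_k)=0$ for $gk\ne e$. For $\gamma=(g_1,g_2,g_3)\in G^3$ with $g_1g_2g_3=e$, let $\Delta(\gamma)$ be the grading with $\deg e_j=e$, $\deg u_i=g_i$ and $\deg v_i=g_i^{-1}$. Write $\gamma\sim\gamma'$ if $\gamma'$ is obtained by permuting the entries of $\gamma$ and possibly inverting all three. The next lemma is known (\cite{Eld98}, \cite[Theorem 4.21]{EKmon}); we include its proof.

\begin{lemma}\label{lm:C}
Let $\cC$ be $G$-graded.
\begin{enumerate}
\item If $\dim\cC_e=1$, the support is a subgroup $K\cong\ZZ_2^3$. Each such subgroup is the support of exactly one grading $\Delta(K)$, up to isomorphism.
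\item If $\dim\cC_e>1$, then $\cC_e$ contains idempotents $e_1\ne0,1$, and each of them extends to a homogeneous canonical basis. Thus the grading is isomorphic to some $\Delta(\gamma)$.
\item The function $g\mapsto\dim\cC_g$ determines the grading up to isomorphism, and $\Delta(\gamma)\cong\Delta(\gamma')$ if and only if $\gamma\sim\gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $0\ne x\in\cC_g$, take $y\in\cC_{g^{-1}}$ with $n(x,y)\ne0$. Then $x\bar y\in\cC_e=\FF1$ is nonzero, because $n(x\bar y,1)=n(x,y)$. Hence $n(x)\ne0$, so $g^2=e$ and multiplication by $x$ is bijective. Therefore the components have dimension $1$ and the support is a group $K\cong\ZZ_2^3$. Three elements of norm $1$ whose degrees form a basis of $K$ are successive Cayley--Dickson generators, so they determine the graded algebra. The doubling process also gives existence.

(2) As $n$ is nondegenerate on $\cC_e$, there is $w\in\cC_e$ orthogonal to $1$ with $n(w)=-1$, and $\frac12(1+w)$ is an idempotent. For any idempotent $e_1\ne0,1$ in $\cC_e$ the space $U$ is graded, so the $u_i$ can be chosen homogeneous.

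(3) Permuting the $u_i$ (with a change of sign if needed) gives a canonical basis, and so does the exchange $e_1\leftrightarrow e_2$, $u_i\leftrightarrow v_i$. So $\gamma\sim\gamma'$ implies $\Delta(\gamma)\cong\Delta(\gamma')$. Conversely, if $\Delta(\gamma)$ and $\Delta(\gamma')$ have the same dimensions, then $g_i'=g_i^{\pm1}$ after a permutation. Inverting $\gamma$ if necessary, two of the entries agree, and then so does the third. The remaining case is covered by (1).
\end{proof}

\subsection{The cyclic composition algebra and triality}

Let $\LL=\FF\times\FF\times\FF$ and $\rho(\ell_1,\ell_2,\ell_3)=(\ell_2,\ell_3,\ell_1)$. Fix a primitive cube root of unity $\omega$ and put $\xi=(1,\omega,\omega^2)$, so that $\rho(\xi)=\omega\xi$ and $\xi^3=1$. The \emph{cyclic composition algebra} of rank $8$, which is unique up to isomorphism \cite[\S 36]{KMRT}, is the $\LL$-module $V=\cC\otimes\LL=\cC\times\cC\times\cC$ with
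\[
x*y=(x_2\bullet y_3,\;x_3\bullet y_1,\;x_1\bullet y_2),\qquad Q(x)=\bigl(n(x_1),n(x_2),n(x_3)\bigr).
\]
We identify $\cC$ with the diagonal $\cC\otimes1$, where $*$ restricts to $\bullet$. Let $b$ be the polar form of $Q$. The product is $\rho$-semilinear in $x$ and $\rho^2$-semilinear in $y$, and the identities of $\cC$ give
\begin{gather}
Q(x*y)=\rho(Q(x))\rho^2(Q(y)),\qquad b(x*y,z)=\rho(b(y*z,x)),\label{eq:Q}\\
(x*y)*x=\rho^2(Q(x))y,\qquad x*(y*x)=\rho(Q(x))y,\label{eq:xyx}\\
(x*y)*z+(z*y)*x=\rho^2(b(x,z))y.\label{eq:lin}
\end{gather}
Put $x^\sharp=x*x$ and $N(x)=b(x^\sharp,x)$. By \eqref{eq:Q}, $N(x)$ is fixed by $\rho$, so $N(x)\in\FF$. Taking $y=x$ and $z=x^\sharp$ in \eqref{eq:lin} gives
\begin{equation}\label{eq:sharp}
x^{\sharp\sharp}=N(x)x-Q(x)x^\sharp.
\end{equation}

An \emph{automorphism} of $V$ is a bijection $\varphi$ that preserves $*$, is $\rho^j$-semilinear for some $j$, and satisfies $Q\varphi=\rho^jQ$. The automorphism group scheme is $\Tri\rtimes\bA_3$, where $\Tri$ consists of the $\LL$-linear automorphisms and $\bA_3$ permutes the coordinates cyclically. The involution $\iota(x_1,x_2,x_3)=(\bar x_1,\bar x_3,\bar x_2)$ reverses the product and satisfies $\iota(\xi x)=\xi^2\iota(x)$. Adjoining it gives $\Tri\rtimes\bS_3$. We use the classical triality principle in the following form (see \cite[\S\S 35, 44, 45]{KMRT}).

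\medskip
\noindent\textbf{Triality.} \emph{The group scheme $\Tri$ is isomorphic to $\mathbf{Spin}_8$ and has Lie algebra $\cL$. The adjoint action
\[
\Ad\colon\Tri\rtimes\bS_3\to\AAut(\cL)
\]
is a quotient map compatible with the projections onto $\bS_3$. Its kernel $\bZ$ is the constant group of the four scalars $(\pm1,\pm1,\pm1)\in\LL$ whose entries have product $1$.}
\medskip

A \emph{Type III grading on $V$} is a morphism $G^D\to\Tri\rtimes\bA_3$ that maps onto $\bA_3$. Concretely, $\LL$ has the grading $\Gamma_h$ in which $\deg\xi=h$, for an element $h\in G$ of order $3$, and $V$ has a grading such that $*$, $b$ and the action of $\LL$ respect degrees. We call $h$ the \emph{distinguished element} and write $H=\langle h\rangle$. Since $\xi V_g=V_{gh}$, the pairing $b\colon V_g\times V_{g^{-1}}\to\LL_e=\FF$ is nondegenerate for every $g$.

Two such gradings are \emph{similar} if they are conjugate by an $\FF$-point of $\Tri\rtimes\bS_3$, that is, isomorphic or anti-isomorphic. Isomorphisms preserve $h$, and anti-isomorphisms invert it.

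\section{Lifting Type III gradings from $\cL$ to $V$}\label{s:lift}

\begin{theorem}\label{th:lift}
Composition with $\Ad$ gives a bijection from the similarity classes of Type III $G$-gradings on $V$ onto the isomorphism classes of Type III $G$-gradings on $\cL$.
\end{theorem}

\begin{proof}
Since $\Ad$ is surjective on $\FF$-points, it suffices to show that each $\eta\colon G^D\to\AAut(\cL)$ of Type III has a lift through $\Ad$, unique up to conjugation by $\bZ(\FF)$. The lifts are the splittings of the extension
\[
1\to\bZ\to\bE\to G^D\to1
\]
obtained by pulling $\Ad$ back along $\eta$.

Choose $t\in\bE(\FF)$ lying over a generator of $\bA_3$. As $G^D$ is commutative, $c(x)=xtx^{-1}t^{-1}$ defines a morphism of schemes $c\colon\bE\to\bZ$. As $\bZ$ is commutative, $c(zx)=c(z)c(x)$ for points $z$ of $\bZ$ and $x$ of $\bE$ over any $\FF$-algebra. Now $t$ permutes the three nontrivial elements of $\bZ(\FF)$ cyclically, so $c$ restricts to an automorphism of $\bZ$. Hence each point of $\bE$ is uniquely a product $zd$ with $z$ in $\bZ$ and $c(d)=1$. In other words, the centralizer $\bD$ of $t$ is a complement to $\bZ$. So $\bD\to G^D$ is an isomorphism, and its inverse is a splitting.

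The image of any splitting contains $zt$ for some $z\in\bZ(\FF)$. Writing $z=c(z')$, we have $zt=z'tz'^{-1}$. After conjugation by $z'^{-1}$ the image contains $t$. Being commutative, it then lies in $\bD$, so the splitting is the one above.
\end{proof}

\section{Gradings on the cyclic composition algebra}\label{s:V}

\subsection{Idempotents}

For $\veps\in V$ with $\veps*\veps=\veps$ and $Q(\veps)=1$, put
\[
\cC^\veps=\FF\veps\oplus\{x\in V\mid x*\veps=-x\}.
\]
For example, $\cC^1=\cC$.

\begin{lemma}\label{lm:idem}
There is an $\LL$-linear automorphism of $V$ that maps $\veps$ to $1$ and $\cC^\veps$ onto $\cC$.
\end{lemma}

\begin{proof}
Write $V=\LL\veps\oplus P$ with $P=\veps^\perp$. The map $\theta(x)=-x*\veps$ preserves both summands, by \eqref{eq:Q}. On $\LL\veps$ it acts as $-\rho$ and has no nonzero fixed points. For $x\in P$, identities \eqref{eq:xyx} and \eqref{eq:lin} give
\[
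\theta^{-1}(x)=-\veps*x=\theta^2(x).
\]
Thus $\theta^3=1$ on $P$. Since $\theta(\xi x)=\omega\xi\theta(x)$, the eigenspace decomposition is $P=P_0\oplus\xi P_0\oplus\xi^2P_0$, where $P_0$ is the fixed space. Hence $\cC^\veps=\FF\veps\oplus P_0$ and $V=\cC^\veps\otimes\LL$.

For $x\in P_0$ we have $\veps*x=-x$ and $Q(x)=Q(x*\veps)=\rho(Q(x))$. So $Q$ is $\FF$-valued and nondegenerate on $\cC^\veps$. For $x,y\in P_0$, identity \eqref{eq:lin} applied to $(x,\veps,y)$ and to $(x,y,\veps)$ gives
\[
x*y+y*x=-b(x,y)\veps,\qquad (x*y)*\veps=y*x.
\]
By the second equation $x*y-y*x\in P_0$, and then $x*y\in\cC^\veps$ by the first.

It follows that $x\cdot y=(x*\veps)*(y*\veps)$ makes $(\cC^\veps,Q)$ an $8$-dimensional composition algebra with unit $\veps$, whose para-Cayley product is $*$. Any isomorphism from it onto $\cC$ extends $\LL$-linearly to the required automorphism.
\end{proof}

\begin{proposition}\label{pr:nonzero}
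A Type III grading on $V$ with $V_e\ne0$ is isomorphic to $\Delta\otimes\Gamma_h$ for some grading $\Delta$ on $\cC$.
\end{proposition}

\begin{proof}
Take $x\in V_e$ with $Q(x)=1$. For $\lambda\in\FF$, identities \eqref{eq:xyx} and \eqref{eq:sharp} give
\[
(\lambda x+x^\sharp)^\sharp=(2\lambda+N(x))x+(\lambda^2-1)x^\sharp.
\]
The three roots of $\lambda^3-3\lambda-N(x)$ add up to $0$. As $\chr\FF\ne3$, one of them has $\lambda^2\ne1$. For this root, $\veps=(\lambda x+x^\sharp)/(\lambda^2-1)\in V_e$ is idempotent. It is nonzero because $Q(x^\sharp)=1\ne Q(\lambda x)$, and then $Q(\veps)=1$ by \eqref{eq:xyx}. Since $\veps$ has degree $e$, the Cayley algebra $\cC^\veps$ is graded, and Lemma \ref{lm:idem} applies.
\end{proof}

\subsection{Standard pairs}

Call a pair $(x,y)$ of elements of $V$ \emph{standard} if
\[
Q(x)=b(x,y)=0,\qquad x*y=0,\qquad N(x)=N(y)=1.
\]

\begin{lemma}\label{lm:pairs}
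\leavevmode
\begin{enumerate}
\item If $Q(x)=0$ and $N(x)=1$, then $\{y\in V\mid b(x,y)=0,\ x*y=0\}\ne0$.
\item Standard pairs exist, and $\Tri(\FF)$ permutes them transitively. Each of them generates $V$ under $*$ and the $\LL$-module operations.
\item If $(x,y)$ is standard, then so are $(\xi x,y)$, $(x,\xi y)$, $(\iota y,\iota x)$, $(y,x^\sharp)$ and $(x,-y*x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q(x)=0$ and $N(x)=1$. Then $x*x^\sharp=x^\sharp*x=0$ and $x^{\sharp\sharp}=x$. So $\veps=x+x^\sharp$ is an idempotent with $Q(\veps)=1$, and $(x-x^\sharp)*\veps=x^\sharp-x$ shows that $x\in\cC^\veps$. By Lemma \ref{lm:idem} we may assume that $\veps=1$ and $x\in\cC$. Then $\bar x=x*1=x^\sharp$ and $x^2=\bar x*\bar x=x$. Thus $x=e_1$ is an idempotent $\ne0,1$ of the Cayley algebra, and $x^\sharp=e_2$.

By the multiplication table, the space in (1) is $U\times U\times U$. For $y=(u_1,u_2,u_3)$ in this space, $N(y)=n(u_1,u_2u_3)$. Hence, up to $\Tri(\FF)$, the standard pairs are exactly the pairs
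\begin{equation}\label{eq:model}
x=(e_1,e_1,e_1),\qquad y=(u_1,u_2,u_3)
\end{equation}
that come from canonical bases. This proves existence and transitivity.

Let $A=A_1\times A_2\times A_3$ be an $\LL$-submodule that is closed under $*$ and contains the pair \eqref{eq:model}. It contains $x+x^\sharp=1$, so $\bar A_i=A_i$. The formula $z*1=(\bar z_2,\bar z_3,\bar z_1)$ now shows that $A_1=A_2=A_3$. This common space is a subalgebra of $\cC$ containing $1,e_1,u_1,u_2,u_3$, so $A=V$.

In (3), the first three pairs are standard by inspection of the definition. For the last two use \eqref{eq:model}, where $Q(y)=b(y,e_2)=0$, $y*e_2=0$, $N(e_2)=1$ and $-y*x=(u_2,u_3,u_1)$.
\end{proof}

\begin{proposition}\label{pr:zero}
A Type III grading on $V$ with $V_e=0$ has a standard pair of homogeneous elements, whose degrees satisfy $k_1^3=k_2^3=e$.
\end{proposition}

\begin{proof}
Let $0\ne x\in V_g$, and choose $z\in V_{g^{-1}}$ with $b(x,z)=1$. The products $x*z$ and $z*x$ lie in $V_e=0$. So \eqref{eq:xyx} gives $\rho^2(Q(x))z=0$, and pairing with $x$ yields $Q(x)=0$. Also \eqref{eq:lin} gives $x^\sharp*z=x$, so $x^\sharp\ne0$. The same applies to the homogeneous element $x^\sharp$, whence $0\ne x^{\sharp\sharp}=N(x)x$. Thus $N(x)$ is a nonzero element of $\FF\cap\LL_{g^3}$, and $g^3=e$.

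We have shown that every nonzero homogeneous element has $Q=0$ and can be scaled to have $N=1$. Take any such $x$. The space in Lemma \ref{lm:pairs}(1) is graded and nonzero, so it contains a homogeneous $y$ with $N(y)=1$.
\end{proof}

\section{Type III gradings up to isomorphism}\label{s:iso}

\subsection{Construction of the gradings}

For $h\in G$ of order $3$, the first two families of gradings on $V$ are
\[
\Gamma(\gamma,h)=\Delta(\gamma)\otimes\Gamma_h,\qquad \Gamma(K,h)=\Delta(K)\otimes\Gamma_h.
\]
Here $\gamma\in G^3$ is any triple with product $e$, and $K\cong\ZZ_2^3$ is a subgroup of $G$. We write $h\gamma=(hg_1,hg_2,hg_3)$.

For the third family, fix a standard pair $(x,y)$. Given cube roots of unity $\alpha_1,\alpha_2,\alpha_3$, the pair $(\alpha_1x,\alpha_2y)$ is standard too. By Lemma \ref{lm:pairs}(2), exactly one automorphism of $V$ sends $x,y,\xi$ to $\alpha_1x,\alpha_2y,\alpha_3\xi$: choose the element of $\bA_3$ that has the right effect on $\xi$, and correct it by an element of $\Tri(\FF)$. These $27$ automorphisms form a group $\ZZ_3^3$, whose eigenspaces give a grading. So, for any basis $(k_1,k_2,h)$ of a subgroup $T\cong\ZZ_3^3$ of $G$, there is a Type III grading
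\[
\Gamma(k_1,k_2,h):\qquad \deg x=k_1,\quad \deg y=k_2,\quad \deg\xi=h.
\]
By Lemma \ref{lm:pairs}(2) again, a grading with distinguished element $h$ is isomorphic to this one if and only if it has a standard pair of degrees $(k_1,k_2)$.

Say that two bases of $T$ have \emph{the same orientation} if the transition matrix has determinant $1\in\ZZ_3$.

\begin{lemma}\label{lm:orient}
The support of $\Gamma(k_1,k_2,h)$ is $T\setminus H$. Let $(a_1,a_2,h)$ be a basis of $T$. If it has the same orientation as $(k_1,k_2,h)$, there is a standard pair of degrees $(a_1,a_2)$. Otherwise, the product of any nonzero elements of $V_{a_1}$ and $V_{a_2}$, in this order, is nonzero.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:pairs}(3), if $(a_1,a_2)$ are the degrees of a standard pair, then so are
\[
(a_1h,a_2),\quad (a_1,a_2h),\quad (a_2,a_1^{-1}),\quad (a_1,a_1a_2).
\]
The last two moves generate $\mathrm{SL}_2(\ZZ_3)$, so from $(k_1,k_2)$ we reach every basis $(a_1,a_2,h)$ of the same orientation. Each of the $24$ elements of $T\setminus H$ occurs as $a_1$ in such a basis. Since $\dim V=24$, these elements form the support and all components have dimension $1$. If $(a_1,a_2,h)$ has the other orientation, there is a standard pair $(x',y')$ of degrees $(a_2,a_1)$, and $y'*x'\ne0$ by Lemma \ref{lm:pairs}(3).
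\end{proof}

\subsection{Classification up to isomorphism}

\begin{theorem}[Elduque--Kochetov]\label{th:main}
Let $\FF$ be algebraically closed, $\chr\FF\ne2,3$. Every Type III $G$-grading on $V$ is isomorphic to some $\Gamma(\gamma,h)$, $\Gamma(K,h)$ or $\Gamma(k_1,k_2,h)$, and every Type III $G$-grading on $\cL$ is isomorphic to one induced by these.

Two gradings of this list are similar, or equivalently induce isomorphic gradings on $\cL$, if and only if they belong to the same family, $\langle h\rangle=\langle h'\rangle$, and respectively:
\begin{enumerate}
\item $\gamma'\sim h^j\gamma$ for some $j$;
\item $K'=K$;
\item $(k_1',k_2',h')$ and $(k_1,k_2,h)$ are bases of the same subgroup and have the same orientation.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{th:lift} it is enough to work on $V$.

\emph{The list is complete.} If $V_e\ne0$, use Proposition \ref{pr:nonzero} and Lemma \ref{lm:C}. If $V_e=0$, take the pair given by Proposition \ref{pr:zero}. Since it generates $V$, the grading is induced from the $\ZZ_3^3$-grading attached to this pair by a homomorphism $\ZZ_3^3\to G$. The kernel misses the support because $V_e=0$, and it meets the distinguished subgroup trivially because $h\ne e$. So the homomorphism is injective by Lemma \ref{lm:orient}, and the grading is in the third family.

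\emph{Reduction to $h'=h$.} Similar gradings have $\langle h\rangle=\langle h'\rangle$. The involution $\iota$ carries $\Delta\otimes\Gamma_h$ to $\Delta\otimes\Gamma_{h^{-1}}$. By Lemma \ref{lm:pairs}(3), it carries $\Gamma(k_1,k_2,h)$ to a grading isomorphic to $\Gamma(k_2,k_1,h^{-1})$. These changes do not affect conditions (1)--(3). So we may assume $h'=h$, and then similarity means isomorphism.

\emph{The third family} is distinguished from the others by $V_e=0$, and for it the assertion is Lemma \ref{lm:orient}.

\emph{The first two families.} Let $\cC$ have a homogeneous canonical basis with $\deg u_i=g_i$, and put $\veps=\omega^2e_1+\omega e_2$. Then $\veps*\veps=\veps$, $Q(\veps)=1$, and
\[
(\omega^2e_1-\omega e_2)*\veps=-(\omega^2e_1-\omega e_2),\qquad u_i*\veps=-\omega^2u_i,\qquad v_i*\veps=-\omega v_i.
\]
Therefore
\begin{equation}\label{eq:shift}
\cC^\veps=\mathrm{span}_\FF\{e_1,\ e_2,\ \xi u_i,\ \xi^2v_i\mid i=1,2,3\}.
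\end{equation}
The degrees here are $e$, $e$ and $(hg_i)^{\pm1}$, so the grading on $\cC^\veps$ is $\Delta(h\gamma)$ by Lemma \ref{lm:C}(3). Hence $\Gamma(\gamma,h)\cong\Gamma(h\gamma,h)$ by Lemma \ref{lm:idem}. Together with Lemma \ref{lm:C}, this shows that (1) and (2) are sufficient.

Conversely, let $\varphi$ be an isomorphism from $\Delta'\otimes\Gamma_h$ to $\Delta\otimes\Gamma_h$, and put $\veps=\varphi(1)$. Then $\varphi$ identifies $\Delta'$ with the grading on $\cC^\veps$.

Suppose first that $\cC_h=0$ in $\Delta$. Then $\cC_{h^{-1}}=0$ as well, so $\veps\in V_e=\cC_e$. In the Cayley algebra we have $\bar\veps^2=\veps$ and $\bar\veps\veps=1$, so $\veps^3=1$. If $\veps$ is a scalar, then $\veps=1$ and $\Delta'\cong\Delta$. Otherwise its minimal polynomial is a quadratic divisor of $X^3-1$ with constant term $1$. Hence $\veps=\omega^2e_1+\omega e_2$ for an idempotent $e_1\ne0,1$ in $\FF[\veps]\subset\cC_e$. Extend $e_1$ to a homogeneous canonical basis. By \eqref{eq:shift}, $\Delta\cong\Delta(\gamma_0)$ and $\Delta'\cong\Delta(h\gamma_0)$ for some $\gamma_0$. In both cases Lemma \ref{lm:C} gives the conclusion.

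Finally, $\cC_h=0$ always holds for $\Delta(K)$. For $\Delta(\gamma)$ it can be arranged by replacing $\gamma$ with some $h^j\gamma$, unless two entries of $\gamma$ are distinct elements of $H$, in which case $\gamma\sim(e,h,h^2)$. Since $\Delta$ and $\Delta'$ may be interchanged, the only case left is $\gamma\sim(e,h,h^2)\sim\gamma'$, and there (1) holds.
\end{proof}

\subsection{The list by rank}

In \cite[\S 6]{EK15} the theorem is stated according to the \emph{rank} $r=\dim V_e$. That form is obtained by sorting our list. The rank of $\Gamma(\gamma,h)$ is $2+2m$, where $m\in\{0,1,3\}$ is the number of entries of $\gamma$ in $H$. In the notation of that paper we have the following.
\begin{itemize}
\item $r=0$. The gradings $\GIII_0(G,K,h,\pm)$ come from two gradings on the Okubo algebra that differ by interchanging generators $k_1,k_2$ of $K\cong\ZZ_3^2$, with $V_{k_1}*V_{k_2}=0$ for the sign $+$. By Lemma \ref{lm:orient}, they are $\Gamma(k_1,k_2,h)$ and $\Gamma(k_2,k_1,h)$. By (3), there are two classes for given $H$ and $KH$, and the parameters $(\delta,h)$ and $(\delta',h')$ give the same class exactly when $(\delta',h')$ is $(\delta,h)$ or $(-\delta,h^{-1})$. Signs for different $K$ are compared through $K\cong KH/H$.
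\item $r=1$. Here $\GIII_1(G,K,h)=\Gamma(K,h)$, with criterion (2).
\item $r=2$. Here $\GIII_2(G,\gamma,h)=\Gamma(\gamma,h)$ with $m=0$, with criterion (1).
\item $r=4$. If $m=1$, then (1) reduces $\gamma$ to $(e,g,g^{-1})$, where $g\notin H$ is unique up to inversion. This is $\GIII_4(G,g,h)$.
\item $r=8$. If $m=3$, then (1) leaves two classes, $(e,e,e)$ and $(e,h,h^2)$. The first is $\GIII_8(G,h,\mathrm{p})$, where $V_e$ is the para-Cayley algebra. So the second is $\GIII_8(G,h,\mathrm{o})$, where $V_e$ is the Okubo algebra.
\end{itemize}

\subsection{Application to fine gradings}

\begin{corollary}\label{co:fine}
If $\chr\FF\ne2,3$, then $\cL$ has exactly three fine gradings of Type III up to equivalence, with universal groups $\ZZ^2\times\ZZ_3$, $\ZZ_2^3\times\ZZ_3$ and $\ZZ_3^3$.
\end{corollary}

\begin{proof}
Call these groups $G_1,G_2,G_3$. The $i$-th family is induced, by group homomorphisms, from a single $G_i$-grading on $V$ whose support generates $G_i$. Thus $G_i^D$ embeds in $\Tri\rtimes\bA_3$. It meets $\bZ$ trivially, because no nontrivial element of $\bZ(\FF)$ commutes with an element lying over a generator of $\bA_3$. So its image $\bQ_i$ in $\AAut(\cL)$ has character group $G_i$.

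By Theorem \ref{th:main}, every diagonalizable subgroupscheme of Type III is conjugate into some $\bQ_j$. It remains to see that $\bQ_i$ is not conjugate into $\bQ_j$ for $i\ne j$. Otherwise, the $i$-th grading would be similar to one induced from the $j$-th by an epimorphism $G_j\to G_i$. An epimorphism exists only for $j=1$ and $i=3$, and then the induced grading has $V_e\ne0$, unlike the third.
\end{proof}

\section{Appendix: the number of fine gradings}

Here $\chr\FF=3$ is allowed. The number of fine gradings on $\cL$ is given as $17$ in \cite{Eld10}, \cite[Theorem 6.15]{EKmon} and \cite[\S 5.3]{EK15}, and as $14$ in characteristic $3$ in the last of these. These counts are too large by three. A Type I subgroup that is maximal diagonalizable in $\PGO_8$ may fail to be so in a conjugate of $\PGO_8$ under triality.

We use the classification of fine gradings on $M_8(\FF)$ with an orthogonal involution (\cite[Example 3.22]{Eld10}; for $\chr\FF\ne2$, \cite[Example 3.44]{EKmon}). It says that $\PGO_8$ has $15$ conjugacy classes of maximal diagonalizable subgroupschemes. They are smooth, and are described as follows.

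Let $X=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $Y=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Call the Kronecker products of $I,X,Y,XY$ \emph{Pauli matrices}. Write $8=2^m(q+2s)$. Decompose $\FF^8$ orthogonally into $q$ blocks of dimension $2^m$, whose Gram matrices are symmetric Pauli matrices, and $s$ hyperbolic pairs of blocks of that dimension. Modulo scalars, the group is generated by the $s$-dimensional torus that scales the hyperbolic pairs, the sign changes $d_1,\dots,d_q$ of the first $q$ blocks, and, for each Pauli matrix $P$, an isometry $\tilde P$ that acts on every block as a multiple of $P$. The character groups are listed below; the Type is read from the determinants of the generators.
\[
\begin{array}{c|l|l}
m&\text{Type I}&\text{Type II}\\ \hline
0&\ZZ^4&\ZZ^s\times\ZZ_2^{7-2s}\quad(0\le s\le3)\\
1&\ZZ^2\times\ZZ_2^2,\ \ \ZZ\times\ZZ_2^3,\ \ \ZZ_2^5,\ \ \ZZ_2^3\times\ZZ_4&
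\ZZ\times\ZZ_2\times\ZZ_4,\ \ \ZZ_2^3\times\ZZ_4,\ \ \ZZ_2\times\ZZ_4^2\\
2&\ZZ\times\ZZ_2^4,\ \ \ZZ_2^3\times\ZZ_4&\\
3&\ZZ_2^6&
\end{array}
\]
For $m=1$ the Gram matrices are, in order: none, $(I,I)$, $(I,I,I,I)$, $(I,I,X,X)$, $(I,X)$, $(I,I,I,X)$, $(I,I,X,Y)$.

\begin{theorem}
Up to equivalence, $\cL$ has $14$ fine gradings if $\chr\FF\ne2,3$, and $11$ if $\chr\FF=3$. Seven have Type II and are those in the table. Four have Type I, with universal groups $\ZZ^4$, $\ZZ\times\ZZ_2^3$, $\ZZ_2^5$ and $\ZZ_2^3\times\ZZ_4$. The others are those of Corollary \ref{co:fine}.
\end{theorem}

\begin{proof}
The group $\PGO_8$ is the preimage in $\AAut(\cL)$ of a subgroup of order $2$ of $\bS_3$, and such subgroups are conjugate and self-normalizing. So the maximal groups of Type II in $\AAut(\cL)$ form exactly the seven classes in the table.

Suppose that a Type I group of the table is not maximal in $\AAut(\cL)$. Then it is the intersection of $\PGO_8^+$ with a maximal group of Type II or III, in which it has index $2$ or $3$, respectively. Comparing dimensions and numbers of components leaves only the three candidates $\ZZ^s\times\ZZ_2^{6-2s}$, $s=0,1,2$.

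To decide these, note that commutators of representing isometries define an alternating $\{\pm1\}$-valued form on any abelian subgroup of $\mathrm{PGO}_8(\FF)$. For the groups in the table it has rank $2m$. For a triality conjugate of a Type I group, the form is obtained by taking commutators in $\mathrm{Spin}_8$ and applying a half-spin representation, which sends the element $-1$ of the Clifford algebra to $-1$.

Consider the Type II group with $m=0$ and $s\le2$. Its intersection with $\PGO_8^+$ has dimension $s$ and $2^{6-2s}$ components. It contains the sign changes on all even subsets $A$ of the $q=8-2s$ blocks. Their lifts $e_A$ to the Clifford algebra satisfy $e_Ae_B=(-1)^{|A\cap B|}e_Be_A$, which is a form of rank $q-2$. So a triality conjugate of the intersection lies in a group of the table with $m\ge3-s$ and dimension at least $s$. The only such group has character group $\ZZ^s\times\ZZ_2^{6-2s}$, and the inclusion is an equality by counting components. Hence none of the three candidates is maximal in $\AAut(\cL)$.

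Five Type I groups remain, and only the two with character group $\ZZ_2^3\times\ZZ_4$ can be conjugate. The one with $m=1$ contains $d_1$, $d_3$, $\tilde X=\mathrm{diag}(X,X,X,X)$ and $\tilde Y=\mathrm{diag}(Y,Y,iY,iY)$, where $i^2=-1$. A lift of $d_j$ is a product of two orthogonal vectors of block $j$, so its commutator with a lift of a block-diagonal $f\in\mathrm{SO}_8$ is the determinant of $f$ on that block. Thus the lifts of $d_1$ and $d_3$ commute, and their commutators with the lifts of $(\tilde X,\tilde Y)$ are $(-1,-1)$ and $(-1,1)$, respectively. The form of a triality conjugate therefore has rank $4$, and this conjugate is the group with $m=2$.
\end{proof}

The list in \cite[Theorem 1]{DMV} also has fourteen entries, but it is a different list: it includes the three groups discarded above and omits the three Type II groups with $m=1$. Fine gradings of Types I and II on the real forms of $D_4$ are studied in \cite{EKR}. We have not compared our count with that work and claim no priority for the correction.

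\end{document}
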